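\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\barK}{\overline{K}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}
\newcommand{\dumot}{\mathfrak{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\tate}{\CI\langle t\rangle}
\newcommand{\hd}[2]{\partial_t^{(#1)}(#2)}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem \ref{thm:motivic}}
\newtheorem*{theoremB}{Theorem \ref{thm:galois}}

\theoremstyle{definition}
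\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Thin Galois images: a short proof]{Thin Galois images for prolongations
of the Carlitz module: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maurischat computed the motivic Galois groups and the $t$-adic Galois
representations of the prolongations of the Carlitz module, and deduced that the
Galois images are Zariski-dense but thin. We give a short, self-contained proof
of all these results. We evaluate the Anderson--Thakur function at a Jordan
block. Since a power of this block is scalar, the Galois orbit of the resulting
matrix contains, in suitable linear coordinates, a product of infinite sets.
This one fact yields both the motivic Galois group and the Zariski density. No
transcendence theorem and no comparison theorem is needed.
\end{abstract}

\maketitle

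\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

For an abelian variety over a number field, the Mumford--Tate conjecture predicts
that the $\ell$-adic Galois image is, up to finite index, an open subgroup of the
$\ell$-adic points of the Mumford--Tate group. Pink \cite{Pin97} proved the
analogue for Drinfeld modules. For Anderson $t$-modules of higher dimension,
openness can fail, as was shown by Maurischat \cite{Mau19} and by Frantzen
\cite{Fra21}. Maurischat's examples are the prolongations $\rho_kC$ of the
Carlitz module $C$ over $K=\Fq(\theta)$.

This note gives a simpler proof of the main results of \cite{Mau19}, which are
Theorems 5.1 and 6.3 there. They hold for all $q$ and $k$, and read as follows in
the notation of Sections \ref{sec:notation} and \ref{sec:family}.

\begin{theoremA}
For every $\Fq(t)$-algebra $R$, the motivic Galois group of $\rho_kC$ has the
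group of points
\[ \Gamma_{\rho_kC}(R)=\left\{
\begin{pmatrix} x_0&x_1&\cdots&x_k\\ &x_0&\ddots&\vdots\\ &&\ddots&x_1\\ 0&&&x_0\end{pmatrix}
\;\middle|\; x_0\in R^\times,\ x_1,\dots,x_k\in R\right\}. \]
\end{theoremA}

\begin{theoremB}
The group $\Gal(\Ksep/K)$ acts on $T_t(C)$ through a surjective character
$\gamma\mapsto a_\gamma\in\Fq\ps{t}^\times$. In a suitable $\Fq\ps{t}$-basis of
$T_t(\rho_kC)$, it acts by
\[ \varrho_t(\gamma)=
\begin{pmatrix} a_\gamma&\hd{1}{a_\gamma}&\cdots&\hd{k}{a_\gamma}\\
&a_\gamma&\ddots&\vdots\\ &&\ddots&\hd{1}{a_\gamma}\\ 0&&&a_\gamma\end{pmatrix}. \]
\end{theoremB}

We also obtain the two consequences drawn in \cite{Mau19}. The image of
$\varrho_t$ is Zariski-dense in the motivic Galois group (Corollary
\ref{cor:dense}), and it has density $1/(k+1)$, so that it is thin for $k\geq1$
(Corollary \ref{cor:thin}).

\medskip

The idea is as follows. Let $J$ be the Jordan block of size $k+1$ with eigenvalue
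$t$, and let $U$ be an invertible upper triangular Toeplitz matrix. In
characteristic $p$, a power of $J$ is scalar. It follows at once that the orbit
\[ \{\,a(J)\,U \mid a\in\Fq\ps{t}^\times\,\} \]
is Zariski-dense in the space of upper triangular Toeplitz matrices (Proposition
\ref{prop:orbit}). For $U=1$, this orbit is the Galois image. For $U=\omega(J)$,
where $\omega$ is the Anderson--Thakur function, it is the set of Galois
conjugates of $\omega(J)$. Hence $\omega(J)$ is a generic point of that space,
and this determines the motivic Galois group. The only arithmetic input is
Eisenstein's criterion.

\begin{rem}[Earlier proofs]
In \cite{Mau19}, the motivic Galois group is deduced from the hypertranscendence
of $\omega$. That theorem is quoted from \cite[Thm.~7.2]{Mau18b}, where it is
proved using the values of $\omega$ and its hyperderivatives at roots of unity. An
earlier proof by other methods is due to Pellarin \cite[Prop.~27]{Pel13}. The
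Galois representation is computed in \cite{Mau19} from a description of the Tate
module through the $t$-motive \cite{Mau18a}, a formula from \cite{MP19}, and a
comparison of torsion fields. Zariski density is then proved by a separate
induction.

Namoijam \cite{Nam21} and Maurischat--Namoijam \cite{MN26} treat prolongations of
much more general $t$-modules. They use the theorem that the Galois image lies in
the motivic Galois group (see \cite[Thm.~E]{Mau24} for the general case), and
then determine the Zariski closure of the image. This is done by differential
algebraic geometry in \cite{Nam21}, and by prolongations of group schemes and of
their open subgroups in \cite{MN26}.

None of these results is used here. Hypertranscendence and Zariski density become
two cases of Proposition \ref{prop:orbit}, whose proof is a linear change of
variables, and the Tate module is found by solving one linear equation.
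\end{rem}

\begin{rem}[Ideas taken from earlier work]
Bounding a motivic Galois group from below by means of the Galois action on a
rigid analytic trivialization is the method of Chang and Papanikolas
\cite[\S3.5]{CP12}, which \cite{Nam21} and \cite{MN26} also follow. Generating
series of torsion points appear in \cite{AT90} and \cite{Mau18a}. Encoding
hyperderivatives by a Taylor expansion in a nilpotent matrix is standard, see
\cite[\S2]{MN26}. The fact that series in a high $p$-power of $t$ behave as
constants already underlies the induction in \cite[Cor.~6.4]{Mau19}. Finally,
Proposition \ref{prop:carlitz} and its proof are classical and go back to Carlitz
and Hayes, see \cite[Ch.~12]{Ros02}. Our contribution is the direct proof of
Proposition \ref{prop:orbit} and its application to the orbit of $\omega(J)$.
\end{rem}

\section{Notation}\label{sec:notation}

\subsection{Rings and operators}

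Let $p$ be the characteristic of $\Fq$, let $K=\Fq(\theta)$, and let $\CI$ be the
completed algebraic closure of $\Fq\ls{1/\theta}$. We take
$\Ksep\subset\barK$ inside $\CI$. The Tate algebra $\tate$ consists of the power
series whose coefficients tend to $0$, and $\LL\subset\CI\ls{t}$ is its fraction
field.

The automorphism $\tau$ of $\CI\ls{t}$ raises each coefficient to the $q$-th
power, and $\sigma=\tau^{-1}$. The power series fixed by $\tau$ are those in
$\Fq\ps{t}$. The group $\Gal(\Ksep/K)$ acts coefficient-wise on the field
$\Ksep\ls{t}$. This action fixes $K(t)$ and commutes with $\tau$. All these
operators are applied to matrices entry by entry.

Fix $k\geq0$. Let $N$ be the square matrix of size $k+1$ with ones on the
superdiagonal and zeros elsewhere. Identifying scalars with scalar matrices, we
put
\[ J=t+N. \]
For a commutative ring $R$, the upper triangular Toeplitz matrices form the
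commutative ring $R[N]$, with $R$-basis $1,N,\dots,N^k$. For a polynomial $P$ in
$X_0,\dots,X_k$ we write
\[ P(x_0+x_1N+\dots+x_kN^k):=P(x_0,\dots,x_k). \]
Let $G\subseteq\GL_{k+1}$ be the closed subgroup scheme over $\Fq(t)$ with
$G(R)=R[N]^\times$. Its coordinate ring is $\Fq(t)[X_0^{\pm1},X_1,\dots,X_k]$.

The binomial formula gives $J^{n+k}\equiv0\bmod t^n$ for all $n\geq0$. We may
therefore substitute $J$ into any $f=\sum_nc_nt^n\in\CI\ps{t}$, and we get
\begin{equation}\label{eq:taylor}
f(J)=\sum_{j=0}^k\hd{j}{f}\,N^j,\qquad\text{where}\quad
\hd{j}{f}=\sum_{n\geq j}\binom{n}{j}c_nt^{n-j}
\end{equation}
is the $j$-th hyperderivative. (In \cite{Mau19}, the matrix $f(J)$ is called
$\rho_{[k]}(f)$.) The substitution $f\mapsto f(J)$ is a ring homomorphism, and it
maps $\tate$ to $\tate[N]$. It commutes with $\tau$, and on $\Ksep\ps{t}$ with
the Galois action, because these fix $J$.

\subsection{\texorpdfstring{$t$}{t}-modules and motivic Galois groups}

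A {\bf $t$-module} over $K$ is a group $E=\GG_a^d$ with an $\Fq$-linear action of
$\Fq[t]$, in which $t$ acts by $\Phi_t=A_0+A_1\tau+\dots+A_s\tau^s$ with
$A_i\in\Mat_{d\times d}(K)$ and $A_0-\theta$ nilpotent. Its {\bf dual $t$-motive}
$\dumot(E)$ is the group of $\Fq$-linear homomorphisms $e:\GG_a\to E$ over
$\barK$, with the operations
\[ te=\Phi_t\circ e,\qquad \sigma e=e\circ\tau,\qquad ce=e\circ c\quad(c\in\barK). \]
Suppose that $\dumot(E)$ has a $\barK[t]$-basis of $r$ elements, written as a
column $\vect{e}$, and that $\sigma\vect{e}=\Theta\vect{e}$. A {\bf rigid
analytic trivialization} is a matrix $\Psi\in\GL_r(\tate)$ with
$\sigma(\Psi)=\Theta\Psi$.

For a matrix $M$ over $\LL$, put $M_1=(M_{ij}\otimes1)$ and
$M_2=(1\otimes M_{ij})$, with entries in $\LL\otimes_{\barK(t)}\LL$. The
{\bf motivic Galois group} $\Gamma_E$ is the smallest closed subscheme of $\GL_r$
over $\Fq(t)$ that contains the point
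\[ \widetilde\Psi=\Psi_1^{-1}\Psi_2\in\GL_r(\LL\otimes_{\barK(t)}\LL). \]
This is the definition of Papanikolas \cite[\S4.2]{Pap08}, and it is the one used
in \cite[\S5]{Mau19}.

\subsection{The Tate module}

The {\bf Tate module} $T_t(E)=\varprojlim E[t^{n+1}]$ consists of the sequences
$(x_n)_{n\geq0}$ in $E(\Ksep)$ with $\Phi_t(x_0)=0$ and $\Phi_t(x_{n+1})=x_n$.
Writing such a sequence as $h=\sum_nx_nt^n$, and applying $\Phi_t$
coefficient-wise, we have
\begin{equation}\label{eq:tate}
T_t(E)=\{\,h\in\Ksep\ps{t}^d\mid\Phi_t(h)=th\,\}.
\end{equation}
Since $\Phi_t$ shifts the sequence, $\Fq\ps{t}$ acts on the right hand side by
multiplication of series. The Galois group acts on the coefficients.

\section{Density}\label{sec:density}

We recall the definition of a thin image from \cite[Def.~3.1]{Mau19}, and then
prove the statement on Zariski density on which the rest depends.

\begin{defn}
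Let $\varrho:\Gal(\Ksep/K)\to\GL_r(\Fq\ps{t})$ be a continuous representation
with infinite image. Let $H$ be the Zariski closure of the image over
$\Fq\ls{t}$, and let $D(n)$ be the order of the image modulo $t^n$. The
{\bf density} of $\varrho$ is
\[ \delta(\varrho)=\limsup_{n\to\infty}\frac{\log_qD(n)}{n\cdot\dim H}, \]
and the image is called {\bf thin} if $\delta(\varrho)<1$.
\end{defn}

\begin{prop}\label{prop:orbit}
Let $F$ be a field containing $\Fq\ls{t}$, and let $U\in F[N]^\times$. If
$P\in F[X_0,\dots,X_k]$ satisfies $P(a(J)U)=0$ for all $a\in\Fq\ps{t}^\times$,
then $P=0$.
\end{prop}

\begin{proof}
Let $Q>k$ be a power of $p$. Then $J^Q=t^Q+N^Q=t^Q$, so $b(J)=b$ for every $b$ in
the infinite set $B=1+t^Q\Fq[t^Q]$. For $b_0,\dots,b_k\in B$, the element
$a=\sum_ib_it^i$ is a unit of $\Fq\ps{t}$, and $a(J)=\sum_ib_iJ^i$. Hence
\[ P(Y_0U+Y_1JU+\dots+Y_kJ^kU)\in F[Y_0,\dots,Y_k] \]
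vanishes on $B^{k+1}$, and is therefore the zero polynomial. As $J^i$ is monic of
degree $i$ in $N$ and $U$ is a unit, the matrices $U,JU,\dots,J^kU$ form an
$F$-basis of $F[N]$. So this polynomial arises from $P$ by an invertible linear
change of variables, and $P=0$.
\end{proof}

\section{Prolongations of the Carlitz module}\label{sec:family}

The {\bf $k$-th prolongation} $\rho_kC$ is the $t$-module $\GG_a^{k+1}$ with
\[ \Phi_t=\theta-N+\tau, \]
as in \cite[\S4]{Mau19}. For $k=0$ it is the Carlitz module $C$, whose action we
denote by $\phi_t=\theta+\tau$. Choose $\lambda_0$ with
$\lambda_0^{q-1}=-\theta$. The Anderson--Thakur function \cite{AT90} is
\[ \omega=\lambda_0\prod_{i\geq0}\bigl(1-t/\theta^{q^i}\bigr)^{-1}
=\sum_{n\geq0}\lambda_nt^n\in\tate^\times. \]
The product shows that $\tau(\omega)=(t-\theta)\omega$. Substituting $J$, we
obtain
\begin{equation}\label{eq:tauW}
\tau(W)=(J-\theta)W\qquad\text{for}\quad W:=\omega(J)\in\tate[N]^\times.
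\end{equation}

This gives a rigid analytic trivialization of $\dumot(\rho_kC)$. Indeed, let
$e_0,\dots,e_k:\GG_a\to\GG_a^{k+1}$ be the inclusions of the coordinate axes,
starting with the last one, and put $e_{k+1}=0$. Then
$te_j=\theta e_j-e_{j+1}+\sigma e_j$, that is,
$\sigma\vect{e}=(J-\theta)\vect{e}$. The elements $\sigma^ne_j$ ($n\geq0$,
$0\leq j\leq k$) form a $\barK$-basis of $\dumot(\rho_kC)$, and $t^ne_j$ equals
$\sigma^ne_j$ plus terms of lower degree in $\sigma$. Hence $\vect{e}$ is a
$\barK[t]$-basis. The matrix
\begin{equation}\label{eq:Psi}
\Psi:=\tau(W)^{-1}=(J-\theta)^{-1}W^{-1}\in\GL_{k+1}(\tate)
\end{equation}
satisfies $\sigma(\Psi)=W^{-1}=(J-\theta)\Psi$, as required.

Next we determine the Galois conjugates of $W$.

\begin{prop}\label{prop:carlitz}
The series $\omega$ lies in $\Ksep\ps{t}$, and
$\gamma\mapsto a_\gamma:=\gamma(\omega)/\omega$ is a continuous homomorphism from
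$\Gal(\Ksep/K)$ onto $\Fq\ps{t}^\times$. Moreover,
\begin{equation}\label{eq:gammaW}
\gamma(W)=a_\gamma(J)\,W.
\end{equation}
\end{prop}

\begin{proof}
The equation $\tau(\omega)=(t-\theta)\omega$ says that
$\lambda_n^q+\theta\lambda_n=\lambda_{n-1}$, where $\lambda_{-1}=0$. So every
$\lambda_n$ is separable over $K$. The unit $\gamma(\omega)$ satisfies the same
equation as $\omega$. Hence $a_\gamma$ is fixed by $\tau$ and lies in
$\Fq\ps{t}^\times$. In particular it is fixed by the Galois group, so
$\gamma\mapsto a_\gamma$ is a homomorphism. It is continuous because
$a_\gamma\equiv1\bmod t^{n+1}$ when $\gamma$ fixes $\lambda_0,\dots,\lambda_n$.
Substituting $J$ into $\gamma(\omega)=a_\gamma\omega$ gives \eqref{eq:gammaW}.

Since $\phi_{t^n}(\lambda_n)=\lambda_0$, the element $\lambda_n$ is a root of
$\phi_{t^n}(X)^{q-1}+\theta\in\Fq[\theta][X]$. This polynomial is monic, is
congruent to $X^{(q-1)q^n}$ modulo $\theta$, and has constant term $\theta$. By
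Eisenstein's criterion, $\lambda_n$ has $(q-1)q^n$ conjugates. The conjugate
$\gamma(\lambda_n)$ is the coefficient of $t^n$ in $a_\gamma\omega$, so it
depends only on $a_\gamma$ modulo $t^{n+1}$. Thus $a_\gamma$ runs through all
$(q-1)q^n$ units modulo $t^{n+1}$. The image is therefore $t$-adically dense in
$\Fq\ps{t}^\times$. Being compact, it is the whole group.
\end{proof}

\section{The motivic Galois group}\label{sec:motivic}

We first apply Proposition \ref{prop:orbit} with $U=W$. This reproves the
hypertranscendence of $\omega$.

\begin{prop}\label{prop:generic}
The series $\omega,\hd{1}{\omega},\dots,\hd{k}{\omega}$ are algebraically
independent over $\barK(t)$.
\end{prop}

\begin{proof}
As $\barK(t)$ is algebraic over $K(t)$, it suffices to prove independence over
$K(t)$. By \eqref{eq:taylor}, a relation has the form $P(W)=0$ with
$P\in K(t)[X_0,\dots,X_k]$. Applying $\Gal(\Ksep/K)$ and using Proposition
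\ref{prop:carlitz}, we get $P(a(J)W)=0$ for all $a\in\Fq\ps{t}^\times$. Hence
$P=0$, by Proposition \ref{prop:orbit} with $F=\Ksep\ls{t}$.
\end{proof}

\begin{thm}\label{thm:motivic}
We have $\Gamma_{\rho_kC}=G$. That is, $\Gamma_{\rho_kC}(R)=R[N]^\times$ for
every $\Fq(t)$-algebra~$R$.
\end{thm}

\begin{proof}
The factor $J-\theta$ in \eqref{eq:Psi} has entries in $\barK(t)$, so it cancels
in $\widetilde\Psi$, leaving $\widetilde\Psi=W_1W_2^{-1}$. This is a point of
$G$, so $\Gamma_{\rho_kC}\subseteq G$. For equality, we must show that a
polynomial $P\in\Fq(t)[X_0,\dots,X_k]$ with $P(W_1W_2^{-1})=0$ is zero.

The entries of $W$ and $W^{-1}$ lie in
\[ S=\barK(t)[\omega^{\pm1},\hd{1}{\omega},\dots,\hd{k}{\omega}]\subseteq\LL. \]
As $\barK(t)$ is a field, $S\otimes_{\barK(t)}S$ is a subring of
$\LL\otimes_{\barK(t)}\LL$, and the relation holds in this subring. By
Proposition \ref{prop:generic}, there is a homomorphism of $\barK(t)$-algebras
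$\varepsilon:S\to\barK(t)$ with $\varepsilon(W)=1$. Applying
$\id\otimes\varepsilon$ to the relation gives $P(W)=0$. Hence $P=0$, again by
Proposition \ref{prop:generic}.
\end{proof}

\section{The Galois representation}\label{sec:galois}

\begin{thm}\label{thm:galois}
The columns of $W$ form an $\Fq\ps{t}$-basis of $T_t(\rho_kC)$. In this basis,
$\gamma\in\Gal(\Ksep/K)$ acts by
\[ \varrho_t(\gamma)=a_\gamma(J)=\sum_{j=0}^k\hd{j}{a_\gamma}\,N^j. \]
In particular (for $k=0$), the surjection $\gamma\mapsto a_\gamma$ of Proposition
\ref{prop:carlitz} is the representation on $T_t(C)$.
\end{thm}

\begin{proof}
By \eqref{eq:tate}, the Tate module consists of the $h\in\Ksep\ps{t}^{k+1}$ with
$\tau(h)=(J-\theta)h$. The matrix $W$ is invertible over $\Ksep\ps{t}$, and by
\eqref{eq:tauW} the condition says that $W^{-1}h$ is fixed by $\tau$. So
$T_t(\rho_kC)=W\cdot\Fq\ps{t}^{k+1}$. The matrix of $\gamma$ is
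$W^{-1}\gamma(W)$, which equals $a_\gamma(J)$ by \eqref{eq:gammaW}.
\end{proof}

\begin{cor}\label{cor:dense}
The Zariski closure of the image of $\varrho_t$ over $\Fq\ls{t}$ is the whole
motivic Galois group.
\end{cor}

\begin{proof}
The image is $\{a(J)\mid a\in\Fq\ps{t}^\times\}$. By Proposition \ref{prop:orbit}
with $F=\Fq\ls{t}$ and $U=1$, it is Zariski-dense in $G=\Gamma_{\rho_kC}$.
\end{proof}

\begin{cor}\label{cor:thin}
We have $\delta(\varrho_t)=1/(k+1)$. For $k\geq1$, the image of $\varrho_t$ is
thin, and it is not open in $\Gamma_{\rho_kC}(\Fq\ls{t})$.
\end{cor}

\begin{proof}
The class of $a(J)$ modulo $t^n$ determines $a$ modulo $t^n$, which is its
diagonal entry. It is in turn determined by $a$ modulo $t^{n+k}$, because
$J^{n+k}\equiv0\bmod t^n$. Therefore
\[ (q-1)q^{n-1}\leq D(n)\leq(q-1)q^{n+k-1}. \]
The Zariski closure of the image has dimension $k+1$ by Corollary
\ref{cor:dense}, so $\delta(\varrho_t)=1/(k+1)$. For $k\geq1$, the points
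$1+t^nN$ of $G$ converge to $1$. None of them lies in the image, since the only
matrix $a(J)$ with diagonal entry $1$ is the identity.
\end{proof}

\end{document}
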